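# Optimal control and null controllability of many-server networks of arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider parallel-server systems in the Halfin–Whitt regime, with service rates that depend on both class and pool. Under the standard heavy-traffic condition alone, we prove that the optimal holding cost converges to the value of a Brownian control problem. No tree structure, resource pooling or work conservation is assumed. We identify both the preemptive and the nonpreemptive limit, and show that they can differ. We also characterize null controllability, disproving the conjectured necessity of throughput suboptimality, and find the sharp length of time for which all queues can be kept empty.

## 1. Introduction

In the Halfin–Whitt regime, arrival rates and pool sizes are of order $n$ and spare capacity is $O(\sqrt n)$. The basic control question is whether the optimal cost, divided by $\sqrt n$, converges to the value of a Brownian control problem.

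**Known results on optimal control.** Atar, Mandelbaum and Reiman [5] proved this for one pool. Atar [4] proved it for tree networks in which all activities are basic, under further restrictions on the rates, the diameter or the cost. There the preemptive and nonpreemptive limits agree, and Atar argued heuristically that a nonbasic activity should separate them. Long-run averages on trees are treated in [1], and pool-dependent rates in [10, 14].

Nonbasic activities make the controls unbounded, and cost minimization in their presence was left open in [6]. Ata and Kaşıkaralar [2] recently derived the general preemptive Brownian problem formally and solved it numerically. A general convergence theorem is known in conventional heavy traffic [8], but to our knowledge not with many servers.

**Known results on null controllability.** Atar, Mandelbaum and Shaikhet [6] found that some critically loaded networks can keep all queues empty on any interval $[\varepsilon,T]$. Their nonpreemptive result covers two classes and two pools. Atar and Shaikhet [7] showed that, with preemption, *throughput suboptimality* allows the queues to be empty at almost all times. They left three questions:

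1. Is throughput suboptimality necessary?
2. Can preemption be avoided?
3. Can the stronger conclusion of [6] fail under their hypothesis, as they believed?

Shaikhet [13] proved necessity for two classes or two pools, and for other networks under an additional condition.

**New results.** Theorem 1 proves convergence of the optimal cost for arbitrary topology, with and without preemption. Theorem 2 gives an exact criterion for null controllability and answers the first two questions (no, and yes). Theorem 3 shows that the queue-free period can last $(\log n)/(2s_*)$ and no longer, for an explicit algebraic $s_*$. It also answers the third question (yes).

As in [2], our arrivals are Poisson. The papers [4–7, 13] allow renewal arrivals, and [4, 5] allow more general running costs.

## 2. Model and results

There are $d$ classes $i$ and $J$ pools $j$. Pool $j$ has $N^n_j$ servers, each serving class $i$ at rate $\mu_{ij}\ge0$. Pairs with $\mu_{ij}>0$ are *activities*. Class $i$ arrives at rate $\lambda_i^n$, and its waiting customers abandon at rate $\theta_i\ge0$. Let $Y_i$ be the queue length, $\Psi_{ij}$ the number in service in activity $(i,j)$, and $X_i=Y_i+\sum_j\Psi_{ij}$.

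A *policy* consists of right-continuous, nonnegative, integer-valued processes $\Psi,Y$, adapted to some filtration, such that
$$\sum_i\Psi_{ij}\le N_j^n,\qquad X_i=X_i(0)+A_i-\sum_jD_{ij}-R_i .$$
Here $A_i,D_{ij},R_i$ are counting processes without common jumps, with intensities $\lambda^n_i,\ \mu_{ij}\Psi_{ij},\ \theta_iY_i$. The policy is *nonpreemptive* if each $\Psi_{ij}+D_{ij}$ is nondecreasing, including at time $0$.

Fix a nominal allocation $\psi^*\ge0$ on the activities, and put
$$\lambda_i=\sum_j\mu_{ij}\psi^*_{ij}>0,\qquad \nu_j=\sum_i\psi^*_{ij}>0,\qquad x_i^*=\sum_j\psi^*_{ij}.$$
An activity is *basic* if $\psi^*_{ij}>0$, and *nonbasic* otherwise. Assume $N_j^n=n\nu_j+O(\sqrt n)$. With $\psi^n_{ij}=\psi^*_{ij}N^n_j/\nu_j$, assume
$$\ell_i^n:=n^{-1/2}\Big(\lambda_i^n-\sum_j\mu_{ij}\psi^n_{ij}\Big)\to\ell_i .$$
Set
$$u^n=n^{-1/2}(\Psi-\psi^n),\qquad y^n=n^{-1/2}Y,\qquad x_i^n=y_i^n+\sum_ju^n_{ij}.$$
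The initial state is deterministic, with $u^n(0-),y^n(0-)$ bounded, nonbasic activities empty, and $x^n(0)\to x^0$.

We use two structural conditions. The first is the heavy-traffic condition of Harrison and López [11].

**(HT)** $\psi^*$ is the only allocation $\psi\geq0$ with $\sum_j\mu_{ij}\psi_{ij}=\lambda_i$ and $\sum_i\psi_{ij}\le\nu_j$.

**(Tree)** The basic activities form a spanning tree on the classes and pools.

Throughout, $c,C$ are positive constants independent of $n$, and $Ig(t)=\int_0^tg$. For an array $u$ we write $z_j=-\sum_iu_{ij}$. Call a locally integrable $u$ a *quota* if $z_j\ge0$ for all $j$ and $u_{ij}\ge0$ on nonbasic activities. A quota is *nonpreemptive* if, on nonbasic activities, $(1+\mu_{ij}I)u_{ij}$ is nonnegative and nondecreasing, up to null sets.

A *solution for input $w$* is a pair $(u,y)$, with $u$ a quota and $y\ge0$, such that almost everywhere
$$(1+\theta_iI)y_i+\sum_j(1+\mu_{ij}I)u_{ij}=w_i. \tag{1}$$
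Under any policy, $(u^n,y^n)$ is a solution for $w^n(t)=x^n(0)+\ell^nt+M^n(t)$. The $M_i^n$ are orthogonal martingales with jumps of size $n^{-1/2}$ and
$$\langle M^n_i\rangle(t)=(2\lambda_i+o(1))t+n^{-1/2}I\Big(\theta_iy^n_i+\sum_j\mu_{ij}u^n_{ij}\Big)(t). \tag{2}$$
Since $\mathbb E|Y(t)|\le Cn(1+t)$, every policy satisfies
$$\mathbb E|w^n(t)-w^n(t')|^2\le C(1+t)(t-t'),\qquad t'\le t. \tag{3}$$

### Optimal control

Fix a horizon $T\in(0,\infty]$ and a discount rate $\gamma\ge0$, with $\gamma>0$ if $T=\infty$. Write
$$\|g\|=\mathbb E\int_0^Te^{-\gamma t}|g(t)|\,dt .$$
Let $f$ be convex, Lipschitz and coordinatewise nondecreasing on $\mathbb R^d_+$, with $f(0)=0$ and $f(y)\ge c|y|$. This includes linear holding and abandonment costs. Let $V_n^{\rm p}$ and $V_n^{\rm np}$ be the infima of $\|f(y^n)\|$ over all policies and over nonpreemptive policies.

Let $W$ be a Brownian motion started at $x^0$, with drift $\ell$ and covariance $\operatorname{diag}(2\lambda_i)$. Let $V^{\rm p}$ be the infimum of $\|f(y)\|$ over solutions for input $W$ that are progressively measurable for its filtration and satisfy $\|u\|<\infty$. Define $V^{\rm np}$ in the same way with $u$ nonpreemptive.

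Finally, define the load of the static planning problem with all service rates shifted by $s$:
$$\rho(s)=\min\Big\{\rho:\ \sum_j(\mu_{ij}+s)\psi_{ij}=\lambda_i+sx_i^*,\ \ \sum_i\psi_{ij}\le\rho\nu_j\Big\},$$
where $\psi\geq0$ is supported on activities.

**Theorem 1.** *Assume (HT).*

*(a) $V_n^{\rm p}\to V^{\rm p}$ and $V_n^{\rm np}\to V^{\rm np}$. The limits are attained along sequences of the quota policies of Section 4.*

*(b) If $T<\infty$, then $V^{\rm p}=0\iff V^{\rm np}=0\iff\rho(s)<1$ for all large $s$.*

*(c) There is a two-class, two-pool example with $V^{\rm p}<V^{\rm np}$.*

*(d) For $T=\infty$, part (a) can fail if the condition $\|u\|<\infty$ is omitted.*

### Null controllability

Assume (Tree) and $\theta=0$, as in [7]. Let $(i,j)$ be any class–pool pair outside the tree, whether or not it is an activity. Let $i=i_0,j_0,i_1,\dots,i_m,j_m=j$ be the tree path joining them, and define
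$$P_{ij}(s)=(s+\mu_{ij})\prod_{l=1}^m(s+\mu_{i_lj_{l-1}})-\prod_{l=0}^m(s+\mu_{i_lj_l}).$$

**Theorem 2.** *Assume (Tree) and $\theta=0$. The following are equivalent.*

*(i) Some $P_{ij}$ is nonzero with positive leading coefficient.*

*(ii) Under some nonpreemptive policies, $\int_0^T1_{\{Y\ne0\}}\,dt\to0$ in probability for every $T<\infty$.*

*(iii) Under some policies, this convergence holds for some $T>0$.*

*If the pair in (i) is an activity, the policies in (ii) can be chosen so that $\mathbb P(Y=0\text{ on }[\varepsilon,T])\to1$ for all $0<\varepsilon<T<\infty$.*

A network is *throughput optimal* if $\sum\mu_{ij}\psi_{ij}\le\sum\lambda_i$ for all $\psi\geq0$ with row sums at most $x^*$ and column sums at most $\nu$. By [7, Theorem 2], this fails exactly when the coefficient of $s^m$ is positive in some $P_{ij}$. Theorem 2 shows that the lower coefficients matter too.

**Counterexample to necessity.** Take
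$$\mu=\begin{pmatrix}1&0&0\\4&6&0\\0&4&1\end{pmatrix},$$
with $\psi^*=1$ on the five activities. Then $\lambda=(1,10,5)$, $\nu=(2,2,1)$ and $x^*=(1,2,2)$, and both (HT) and (Tree) hold.

Give the classes weights $(0,3,1)$ and the pools weights $(1,3,0)$. Each $\mu_{ij}$ is at most the sum of its two weights. Hence throughput is at most $(0,3,1)\cdot x^*+(1,3,0)\cdot\nu=16=\sum\lambda_i$, and the network is throughput optimal. Nevertheless (ii) holds, because
$$P_{13}(s)=s(s+4)^2-(s+1)^2(s+6)=3s-6 .$$

### Duration of the queue-free period

Let $s_*$ be the least positive root of any $P_{ij}$ with $(i,j)$ a nonbasic *activity*. Put $s_*=\infty$ if there is none.

**Theorem 3.** *Assume (HT), (Tree) and $\theta=0$.*

*(a) If $s_*<\infty$, there is $\tau<\infty$ such that, for every $0<H<1/(2s_*)$, some nonpreemptive policies give $\mathbb P(Y=0\text{ on }[\tau,H\log n])\to1$.*

*(b) If $s_*<\infty$ and $H>1/(2s_*)$, this probability tends to $0$ for every $\tau$ and all policies.*

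*(c) If $s_*=\infty$, then $\lim_{T\to\infty}\limsup_n\mathbb P(Y=0\text{ on }[\tau,T])=0$ for every $\tau$ and all policies.*

Example 2 of [7] is throughput suboptimal, and its only nonbasic activity has polynomial $-7s-16$. By (c), the conclusion of [6] fails for it.

In the opposite direction, keep the allocation $\psi^*$ of the counterexample and take
$$\mu=\begin{pmatrix}4&0&1\\14&22&0\\0&14&4\end{pmatrix},\qquad P_{13}(s)=-(s-6)(s-26).$$
In every $P_{ij}$ the coefficient of $s^m$ is strictly negative, so this network is throughput optimal and (iii) fails. Yet after a fixed warm-up it can be kept queue-free until time $(\tfrac1{12}-o(1))\log n$.

**Method.** We remove the state constraints by rewriting the problem in terms of quotas, which makes the cost Lipschitz in both noise and control (Section 3). Smooth quotas can be implemented in the queueing system (Section 4). Linear programming over a field of rational functions shows that the relevant noise is asymptotically Brownian under every policy of bounded cost (Section 5). A coupling and convexity argument then gives the lower bound without any compactness of controls (Section 6).

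## 3. Quotas

For each class fix a *home* pool $j(i)$ with $(i,j(i))$ basic. For each pool fix a class $i(j)$ with $(i(j),j)$ basic. For $\sigma\in\mathbb R^d$, let $k\oplus\sigma$ denote the array $k$ with $\sigma_i$ added to its entry $(i,j(i))$.

Put $F_i(h)=\theta_ih^+-\mu_{ij(i)}h^-$, a nondecreasing Lipschitz function. For locally integrable $w,k$, let $h=h[w,k]$ be the unique solution of
$$h_i+IF_i(h_i)=m_i,\qquad m_i:=w_i-\sum_j(1+\mu_{ij}I)k_{ij}. \tag{4}$$
Thus $h_i$ is the excess of class $i$ over its total quota. The map $h$ is nonanticipating and positively homogeneous. Define $\mathcal J(w,k)=\|f(h[w,k]^+)\|$.

**Lemma 1.**

*(a) If two right-hand sides in (4) differ by $\Delta$, the solutions differ at time $t$ by at most*
$$|\Delta(t)|+\min\Big\{C\,I|\Delta|(t),\ \sup_{[0,t]}|\Delta|\Big\}.$$

*(b) If $k$ is a quota, then $(k\oplus(-h^-),h^+)$ is a solution for $w$. It is nonpreemptive if $k$ is.*

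*(c) If $(u,y)$ satisfies (1), $y,\sigma\ge0$ and $\sigma_iy_i=0$, then $h[w,u\oplus\sigma]=y-\sigma$. If $u$ is a quota and $\sigma_i\le z_{j(i)}/d$, then $u\oplus\sigma$ is a quota.*

*(d) $|\mathcal J(w,k)-\mathcal J(\tilde w,\tilde k)|\le C(\|w-\tilde w\|+\|k-\tilde k\|)$.*

*Proof.* Write the difference of the two solutions as $\Delta+E$. Then $E(0)=0$ and $E'=-a(t)(E+\Delta)$ for a measurable $a$ with $0\le a\le C$. Hence
$$E(t)=-\int_0^ta(t')e^{-\int_{t'}^ta}\Delta(t')\,dt',$$
which gives (a). Parts (b) and (c) follow by substitution. Part (d) follows from (a), since $I$ is bounded for $\|\cdot\|$. ∎

By (b) and (c), each Brownian value equals $\inf_k\mathcal J(W,k)$, taken over adapted quotas of finite norm and of the corresponding type.

## 4. Implementing a quota

Fix $\varepsilon>0$ and $\delta\in(0,\frac12)$, and let $T_n\le\log^2n$. Let $k^n$ be adapted quotas on $[0,T_n]$ such that
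$$|k^n(0)|\le C,\qquad \operatorname{Lip}(k^n)\le Cn^{1/2-\delta},\qquad \sum_ik^n_{ij}\le-\varepsilon. \tag{5}$$
Put $K=\psi^n+\sqrt n\,k^n$. Call $(i,j)$ *open* when $\Psi_{ij}\le K_{ij}$ and pool $j$ has an idle server.

The **quota policy** admits a waiting customer as soon as one of its activities is open. It uses the open non-home activity with largest $K_{ij}-\Psi_{ij}$ if there is one, and the home activity otherwise. In the preemptive case it also returns a customer to the queue whenever a nonbasic activity has $\Psi_{ij}\ge K_{ij}+2$. For nonpreemptive quotas it never preempts. After $T_n$ it admits nobody. Blocking overpopulated activities is an idea from [4].

**Lemma 2.** *There are events $\Omega_n$ with $\mathbb P(\Omega_n^c)=O(n^{-2})$, and numbers $\varepsilon_n\to0$, such that on $\Omega_n$, with $h=h[w^n,k^n]$,*
$$|u^n-k^n|+|y^n|\le C(1+|h|)\ \text{ on }[0,T_n],\qquad y^n_i\le(h_i+\varepsilon_n)^+\ \text{ on }[\varepsilon_n,T_n].$$
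*If $\theta=0$, then also $|w^n|\le C\log^3n$ on $[0,T_n]$.*

*Proof.* Construct the counting processes by time change from unit Poisson processes $\Pi$. Let $\Omega_n$ be the event that each of these satisfies
$$|\Pi(b)-\Pi(a)-(b-a)|\le(1+\sqrt{b-a})\log^2n,\qquad 0\le a\le b\le n^2. \tag{6}$$
Bernstein's inequality, a union bound over integer endpoints, and monotonicity give the probability estimate.

On $\Omega_n$ all clocks stay below $n^2$ until $T_n$, and the bound on $w^n$ follows from (6). Also, for any fixed $\eta>0$, the count over an interval with integrated intensity $\Lambda$ differs from $\Lambda$ by at most $\eta\Lambda+C\log^4n$. Note that $K=n\psi^*+o(n)$ and $\operatorname{Lip}(K)=o(n)$.

*Step 1: excesses.* Let $(i,j)$ be basic and suppose $\Psi_{ij}(t)>K_{ij}(t)$. Let $t'$ be the last admission to this activity in $[0,t]$, or $0$ if there is none. On $[t',t]$ we have $\Psi_{ij}\ge cn$, so there are at least $cn(t-t')-C\log^4n$ departures. An admission leaves an excess of at most $1$. Therefore
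$$\Psi_{ij}(t)-K_{ij}(t)\le(C\sqrt n-cnt)^++C\log^4n .$$

Let $(i,j)$ be nonbasic. With preemption its excess is at most $2$. Without preemption, suppose the excess at $t$ is larger than $1$, and let $t'$ be the supremum of earlier times at which it was at most $1$. The excess at $t'$ is at most $1$, and there are no admissions on $(t',t]$. Since the quota is nonpreemptive,
$$K_{ij}(t')-K_{ij}(t)\le\mu_{ij}\int_{t'}^tK_{ij}\le\Lambda:=\mu_{ij}\int_{t'}^t\Psi_{ij}\le Cn^{1-\delta}\log^4n .$$
By (6), the excess at $t$ is at most $1+(1+\sqrt\Lambda)\log^2n$.

Put $\eta_n=n^{-\delta/3}$. We have shown that $u^n_{ij}-k^n_{ij}\le\eta_n$ for all activities after a time $t_1=C/\sqrt n$. By (5), every pool has an idle server from then on.

*Step 2: deficits.* Let $E_i=\sum_{j\ne j(i)}(K_{ij}-\Psi_{ij})^+$. Only $O(\sqrt n)$ departures occur by $t_1$, so $E_i(t_1)\le C\sqrt n$.

After $t_1$, while $E_i>J$, every class-$i$ arrival lowers $E_i$ by one. The deficit increases only through the motion of $K$ and through non-home departures. These have total intensity at most
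$$n(\lambda_i-\mu_{ij(i)}\psi^*_{ij(i)})+o(n).$$
So over any interval $(t',t]$ after $t_1$ on which $E_i>J$,
$$E_i(t)\le E_i(t')-cn(t-t')+C\log^4n .$$
Hence $E_i\le C\log^4n$ after a time $t_2=O(n^{-1/2})$.

*Step 3: comparison.* On $[0,t_2]$, Step 1 and the $O(\sqrt n)$ bound on arrivals and departures give $|u^n|+|y^n|\le C$.

Put $\tilde h_i=y_i^n+\sum_j(u^n_{ij}-k^n_{ij})$. After $t_2$, the non-home terms of this sum are $O(\eta_n)$ and the home term is at most $\eta_n$. If $y_i^n>0$, all the terms are positive. Consequently
$$y_i^n\le\tilde h_i^+,\qquad y_i^n=\tilde h_i^++O(\eta_n),\qquad u^n_{ij(i)}-k^n_{ij(i)}=-\tilde h_i^-+O(\eta_n).$$
By (1), $\tilde h$ solves (4) with its right side perturbed by $O(t_2+\eta_nT_n)=o(1)$. Lemma 1(a) gives $\sup|\tilde h-h|=o(1)$, and the lemma follows. ∎

**Corollary 3.** *Let $\theta=0$ and $c>0$. Let $k$ be a deterministic nonpreemptive quota with $k(0)=0$ and Lipschitz constant $O(n^{1/2-\delta})$ on $[0,T_n]$. There are nonpreemptive policies under which, with probability tending to one, $Y(t)=0$ at all $t\in[\varepsilon_n,T_n]$ with $\max_ih_i[0,k](t)\le-c$.*

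*Proof.* Form $k^n$ from $(\log^4n)k$ by subtracting $1$ from each entry $(i(j),j)$. Then (5) holds with a smaller $\delta$. On $\Omega_n$, Lemma 1(a) gives
$$h[w^n,k^n]=(\log^4n)\,h[0,k]+O(\log^3n).$$
Apply Lemma 2. ∎

## 5. Bottlenecks

**Lemma 4.** *Assume (HT). Mark the edges of a cycle of activities alternately $+$ and $-$. If all $-$ edges are basic, then $\prod_+\mu_{ij}<\prod_-\mu_{ij}$. In particular, the basic activities form a forest.*

*Proof.* Let the $+$ edges be $(i_l,j_l)$ and the $-$ edges $(i_{l+1},j_l)$, for $1\le l\le m$, with $i_{m+1}=i_1$. Put $u_{i_1j_1}=1$. Determine $u$ successively along the cycle by requiring $\sum_j\mu_{ij}u_{ij}=0$ at each class and $\sum_iu_{ij}=0$ at each pool except $j_m$. The signs of $u$ agree with the marks, and
$$\sum_iu_{ij_m}=\frac{\mu_{i_1j_1}}{\mu_{i_1j_m}}\Big(\frac{\prod_-\mu_{ij}}{\prod_+\mu_{ij}}-1\Big).$$
If this were nonpositive, $\psi^*+\varepsilon u$ would contradict (HT). A cycle of basic activities could be marked in both ways, so none exists. ∎

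**Leaf elimination.** On a component of the basic forest, the equations (1) and $\sum_iu_{ij}=-z_j$ can be solved for the basic entries by removing leaves one at a time. This uses only addition and the operators $(1+\mu I)^{\pm1}$, where
$$(1+\mu I)^{-1}g=g-\mu e^{-\mu\cdot}*g .$$
So on any bounded interval $[0,T']$, the $L^1$ norms of the basic entries are bounded by a constant times those of the $w_i,y_i,z_j$ and nonbasic $u_{ij}$ incident to the component.

**An ordered field.** As in asymptotic linear programming [12], order the field $\mathbb F=\mathbb R(r)$ by declaring $g\succ0$ if $g(r)>0$ for all small $r>0$. If $g=\sum g_lr^l$ is analytic at $0$, then $g(I)=\sum g_lI^l$ acts on locally integrable functions, and this action respects sums and products. We need two facts.

**(F1)** If $g\succ0$ is analytic at $0$, then $g(r)/(1-Lr)$ has nonnegative Taylor coefficients for all large $L$. Indeed, its $m$th coefficient is $L^m\sum_{l\le m}g_lL^{-l}$, and the first nonzero term dominates the rest.

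**(F2)** (Tucker [15].) For any subspace $\mathcal L\subset\mathbb F^m$ there are nonnegative vectors in $\mathcal L$ and in $\mathcal L^\perp$ whose sum is strictly positive in every coordinate. This consequence of Farkas's lemma holds over every ordered field.

Call $g$ *strongly positive* if it is nonzero and analytic at $0$, with nonnegative Taylor coefficients.

**Lemma 5.** *Assume (HT). There are sets $\mathcal B$ of classes and $\mathcal B'$ of pools with the following properties.*

*(i) Every activity of a class in $\mathcal B$ ends in $\mathcal B'$. For basic $(i,j)$, we have $i\in\mathcal B\iff j\in\mathcal B'$.*

*(ii) There are $a_i,b_j,g_{ij}\in\mathbb F$ with*
$$a_i(1+\mu_{ij}r)=b_j-g_{ij}\quad\text{on all activities.} \tag{7}$$
*The $a_i$ with $i\in\mathcal B$, the $b_j$ with $j\in\mathcal B'$, and the nonbasic $g_{ij}$ with $j\in\mathcal B'$ are strongly positive. All the others vanish.*

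*(iii) There are $U_{ij}\in\mathbb F$, analytic at $0$, with $\sum_j(1+\mu_{ij}r)U_{ij}=0$. The nonbasic $U_{ij}$ and the $Z_j=-\sum_iU_{ij}$ have nonnegative Taylor coefficients, and $Z_j\ne0$ for $j\notin\mathcal B'$.*

*Proof.* Apply (F2) to the space of vectors $(Z,U_{\rm nonbasic})$ arising from solutions $U$ of $\sum_j(1+\mu_{ij}r)U_{ij}=0$. We obtain such a vector and an orthogonal vector $(b,g)$, both nonnegative, with exactly one of the two positive in each coordinate.

Put $g_{ij}=0$ on basic activities. Orthogonality to the subspace says that $(b_j-g_{ij})$ is a combination of the defining equations, which is (7). The home activities show that $a_i\succeq0$. Let $\mathcal B=\{i:a_i\succ0\}$ and $\mathcal B'=\{j:b_j\succ0\}$. Then (i) follows from (7).

The array $b_jU_{ij}$ has zero column sums because $b_jZ_j=0$. It has zero row sums by (7), because $g_{ij}U_{ij}=0$. If it were nonzero, its support would contain a cycle with alternating signs, and the negative edges would be basic. On this cycle $1+\mu_{ij}r=b_j/a_i$, so
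$$\prod_+(1+\mu_{ij}r)=\prod_-(1+\mu_{ij}r).$$
Comparing top coefficients contradicts Lemma 4. Thus $U_{ij}=0$ for $j\in\mathcal B'$, and so $g_{ij}\succ0$ on the nonbasic activities ending in $\mathcal B'$.

Finally, multiply everything by a common positive polynomial that clears denominators, and apply (F1). ∎

Whenever (7) holds with coefficients analytic at $0$, applying $a_i(I)$ to (1) and summing gives
$$\sum_jb_j(I)z_j+\sum_{\rm nonbasic}g_{ij}(I)u_{ij}=\sum_ia_i(I)\big[(1+\theta_iI)y_i-w_i\big]. \tag{8}$$
For trees without nonbasic activities, an identity of this form is due to Atar [3].

We also need a static estimate. By (HT), the map $u\mapsto(\sum_j\mu_{ij}u_{ij})_i$ vanishes only at the origin of the closed cone of constant quotas. By compactness, for all sufficiently small $s\ge0$,
$$|u|\le C\sum_i\Big|\sum_j(s+\mu_{ij})u_{ij}\Big|\quad\text{on this cone.} \tag{9}$$

In Lemma 6 and the proof of Theorem 1(a), if $T=\infty$ we instead take $\mathcal B$ and $\mathcal B'$ to consist of all classes and all pools.

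**Lemma 6.** *Assume (HT), and consider policies with $\sup_n\|y^n\|<\infty$. For $i\in\mathcal B$ and $T'<T$,*
$$\mathbb E\int_0^{T'}\Big(y_i^n+\sum_j|u^n_{ij}|\Big)dt=o(\sqrt n).$$

*Proof.* By leaf elimination, it suffices to bound $z^n_j$ and the nonbasic $u^n_{ij}$ for $j\in\mathcal B'$.

If $T<\infty$, integrate (8) over $[0,T]$. The right side has bounded expectation. By strong positivity, each of the nonnegative processes $v$ in question contributes at least $c\int_0^T(T-t)^lv(t)\,dt$ to the left side, for some $l$. This gives the bound.

If $T=\infty$, fix $s>0$ satisfying (9), and write $\hat g=\mathbb E\int_0^\infty e^{-st}g(t)\,dt$. This is finite for $u^n$, since $|u^n|\le C\sqrt n$. From (1),
$$\sum_j(s+\mu_{ij})\hat u^n_{ij}=s\hat w^n_i-(s+\theta_i)\hat y^n_i. \tag{10}$$
We have $\hat w^n=O(1)$. Also $\hat y^n=o(\sqrt n)$: use the cost bound on $[0,R]$, use $\mathbb E|y^n(t)|\le C\sqrt n(1+t)$ beyond $R$, and let $R\to\infty$. By (9), $\hat u^n=o(\sqrt n)$. This suffices, because the processes in question are nonnegative. ∎

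## 6. Proof of Theorem 1

We treat the preemptive and nonpreemptive cases together and omit the superscripts on $V_n$ and $V$.

### Upper bound

Parametrize a quota by its $z_j$, its basic entries other than the $(i(j),j)$, and its nonbasic entries. In the nonpreemptive case, replace each nonbasic entry by $(1+\mu_{ij}I)k_{ij}$. This change of coordinates and its inverse are bounded for $\|\cdot\|$. The constraints are now separate: each coordinate is free, or nonnegative, or nonnegative and nondecreasing.

Approximate each coordinate in norm by an adapted step process of the same kind. For a nondecreasing coordinate, sample its left limits on a fine finite grid and use dominated convergence. Then replace the indicators of time intervals by Lipschitz functions.

Each coordinate becomes a finite sum $\sum_l\xi_l\chi_l(t)$. Here $\chi_l$ is bounded, nonnegative, Lipschitz and zero up to a time $t_l$, and $\xi_l$ is integrable and measurable at time $t_l$. Where the constraints require it, $\xi_l\geq0$ and $\chi_l$ is nondecreasing. Approximate $\xi_l$ in $L^1$ by a bounded continuous function of finitely many values of $W$ on $[0,t_l]$, preserving nonnegativity. Finally, subtract a small constant from each entry $(i(j),j)$.

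For every $\eta>0$, this produces a nonanticipating map $\Phi$ from paths to quotas with $\mathcal J(W,\Phi(W))\le V+\eta$. The map is continuous for locally uniform convergence. Its values are uniformly bounded and uniformly Lipschitz in time, and they satisfy (5).

Run the quota policy with $k^n=\Phi(w^n)$ and $T_n=\min(T,\log^2n)$. The process $w^n$ is observable, by (1). By Lemma 1(a), (3) and Doob's inequality, $\sup_{[0,t]}|h[w^n,k^n]|$ has $L^2$ norm at most $C(1+t)$.

Lemma 2 and (2) then give $\langle M_i^n\rangle(t)\to2\lambda_it$ in probability. The martingale central limit theorem [9, Theorem 7.1.4] yields $w^n\Rightarrow W$. By continuity and the moment bound,
$$\mathcal J(w^n,k^n)\to\mathcal J(W,\Phi(W)).$$

By Lemma 2, the cost incurred on $\Omega_n$ up to $T_n$ is at most $\mathcal J(w^n,k^n)+o(1)$. Elsewhere use $|Y(t)|\le|X(0)|+|A(t)|$. The event $\Omega_n^c$ contributes $O(\sqrt n\,\mathbb P(\Omega_n^c)^{1/2})=o(1)$. If $T=\infty$, times after $T_n$ contribute $O(\sqrt n\,T_ne^{-\gamma T_n})=o(1)$. Hence $\limsup V_n\le V+\eta$. Letting $\eta\to0$ slowly with $n$ gives quota policies with limiting cost at most $V$.

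### Lower bound

Consider policies whose costs $v_n=\|f(y^n)\|$ are bounded. We show $\liminf v_n\ge V$. A bar over a vector or array means that the coordinates of classes outside $\mathcal B$ are set to zero.

*Step 1: classes outside $\mathcal B$ cost nothing.* We claim
$$V\le\inf_k\mathcal J(\bar W,k), \tag{11}$$
where the infimum is over $W$-adapted quotas of finite norm and of the relevant type. Only $T<\infty$ needs proof.

Apply $U(I)$ from Lemma 5(iii) to the constant function $1$. This gives a smooth nonpreemptive solution $(u^0,0)$ for input $0$, with $z^0_j(t)>0$ for $t>0$ and $j\notin\mathcal B'$. Put $\sigma_i=z^0_{j(i)}/d$ and $k^0=u^0\oplus\sigma$. By Lemma 1,
$$h_i[W-\bar W,Lk^0](t)\le-L\sigma_i(t)+2\sup_{[0,t]}|W_i-\bar W_i|. \tag{12}$$
As $L\to\infty$, the positive part tends to zero in norm by dominated convergence. So $W-\bar W$ has solutions with arbitrarily small $\|y\|$. Solutions can be added and $f$ is Lipschitz, so (11) follows.

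*Step 2: a quota from the policy.* By Lemma 5(i), $\bar u^n$ is a quota. Also $h[\bar w^n,\bar u^n]=\bar y^n$, so $\mathcal J(\bar w^n,\bar u^n)\le v_n$.

In the nonpreemptive case a correction is needed. For nonbasic $(i,j)$ with $i\in\mathcal B$, let $M^n_{ij}=n^{-1/2}(D_{ij}-\mu_{ij}I\Psi_{ij})$. Then
$$(1+\mu_{ij}I)u^n_{ij}+M^n_{ij}=n^{-1/2}(\Psi_{ij}+D_{ij})$$
is nonnegative and nondecreasing. Moreover, $\mathbb EM^n_{ij}(t)^2=n^{-1/2}\mu_{ij}\mathbb E\,Iu^n_{ij}(t)$ is at most $Ct$, and it tends to $0$ for $t<T$ by Lemma 6.

Add $(1+\mu_{ij}I)^{-1}M^n_{ij}$ to entry $(i,j)$, and subtract its absolute value from entry $(i(j),j)$. These changes have norm $o(1)$. In both cases we now have adapted quotas $k^n$ of finite norm and of the correct type, with
$$\mathcal J(\bar w^n,k^n)\le v_n+o(1). \tag{13}$$

*Step 3: coupling with independent increments.* Take a mesh $\Delta>0$ and an integer $m$ with $m\Delta<T$. For $l\le m$, let $\xi^n_l$ and $\xi_l$ be the increments of $\bar w^n$ and $\bar W$ over $[(l-1)\Delta,l\Delta]$. By Lemma 6, (2) and the martingale central limit theorem, $\xi^n_l\Rightarrow\xi_l$.

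Let $\mathcal F^n$ be the filtration of the policy. The same convergence holds after conditioning on any events in $\mathcal F^n_{(l-1)\Delta}$ whose probabilities stay bounded away from zero. Indeed, such conditioning preserves the martingale property of later increments and the convergence of their brackets.

Let $\pi:\mathbb R^d\to\mathbb R^d$ take finitely many values and be almost surely continuous at $\xi_1$. Let $p$ be the law of $\pi(\xi_1)$. Then
$$p_l^n(a):=\mathbb P\big(\pi(\xi^n_l)=a\mid\mathcal F^n_{(l-1)\Delta}\big)\to p(a)\quad\text{in probability}.$$
Otherwise, conditioning on $\{p_l^n(a)>p(a)+c\}$ or $\{p_l^n(a)<p(a)-c\}$ along a subsequence would contradict the preceding paragraph.

Define $\zeta_l$ using fresh independent randomness. If $\pi(\xi_l^n)=a$, keep this value with probability $\min(1,p(a)/p^n_l(a))$. Otherwise resample with weights $(p-p_l^n)^+$. Let $\mathcal G_l$ be generated by $\mathcal F^n_{l\Delta}$ and the randomness of the first $l$ steps. Then $\zeta_l$ is $\mathcal G_l$-measurable, has law $p$, and is independent of $\mathcal G_{l-1}$. Moreover $\mathbb P(\zeta_l\ne\pi(\xi^n_l))\to0$. In particular, $\zeta$ has the same law as $\zeta^*=(\pi(\xi_l))_{l\le m}$.

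For a sequence $a=(a_l)$, put
$$w^a(t)=\bar x^0+\sum_{l\le m,\ l\Delta\le t}a_l .$$
Let $Sg(t)=g(t-\Delta)1_{\{t\ge\Delta\}}$. Given $\eta>0$, the bound (3) lets us choose first $\Delta,m$ and then $\pi$ so that
$$\limsup_n\|\bar w^n-w^\zeta\|\le\eta,\qquad\|\bar W-Sw^{\zeta^*}\|\le\eta. \tag{14}$$

*Step 4: averaging and delaying.* Let $(u,y)$ be the solution given by Lemma 1(b) for input $w^\zeta$ and quota $k^n$. It has finite norm. By (13), (14) and Lemma 1(d), its cost is at most $v_n+C\eta+o(1)$.

For each of the finitely many values $a$ of $\zeta$, set
$$(u^a,y^a)=\mathbb E[(u,y)\mid\zeta=a].$$
Equation (1) is linear and the constraints are preserved by averaging. So this is a solution for $w^a$ of the same type. By Jensen's inequality, the average cost has not increased.

For $t<l\Delta$ with $l\le m$, the value $(u,y)(t)$ is $\mathcal G_l$-measurable, while $(\zeta_{l+1},\dots,\zeta_m)$ is independent of $\mathcal G_l$. Hence $(u^a,y^a)(t)$ depends only on $a_1,\dots,a_l$.

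It follows that $(Su^{\zeta^*},Sy^{\zeta^*})$ is adapted to $W$. It is a solution for $Sw^{\zeta^*}$ of the same type, and the delay does not increase its cost. By (11), (14) and Lemma 1,
$$V\le\mathcal J(\bar W,Su^{\zeta^*})\le v_n+C\eta+o(1).$$
The constant $C$ does not depend on $\eta$. This proves (a).

### Part (b)

If $\mathcal B=\emptyset$, then (11) gives $V^{\rm p}=V^{\rm np}=0$. Also $\mathcal B'=\emptyset$, so for large $s$ and small $\varepsilon$ the allocation $\psi^*+\varepsilon U(1/s)$ shows that $\rho(s)<1$.

If $\mathcal B\ne\emptyset$, integrating (8) gives
$$C\int_0^T|y|\,dt\ge\sum_i\big(Ia_i(I)W_i\big)(T).$$
The right side is a nondegenerate Gaussian variable that does not depend on the control. Thus $V^{\rm np}\geq V^{\rm p}>0$. Next evaluate (7) at $r=1/s$ with $s$ large. Every feasible pair $(\psi,\rho)$ satisfies
$$\rho\sum_jb_j\nu_j\ge\sum_{i,j}a_i(1+\mu_{ij}r)\psi_{ij}=\sum_{i,j}a_i(1+\mu_{ij}r)\psi^*_{ij}=\sum_jb_j\nu_j>0,$$
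so $\rho(s)\geq1$.

### Part (c)

Take basic activities $(1,1),(2,2)$ with rate $2$, and one nonbasic activity $(1,2)$ with rate $1$. Then (HT) holds. Let $\theta=\ell=0$, $f(y)=y_1+y_2$ and $x^0=L(2,-1)$. By homogeneity and Lemma 1(d), as $L\to\infty$ each $V/L$ tends to the value for the constant input $(2,-1)$. For that input, taking expectations reduces the problem to deterministic solutions.

With $x_i=y_i+\sum_ju_{ij}$, we have
$$x_2'=2(z_2+u_{12})=2(y_2-x_2),\qquad (x_1+x_2/2)'=2z_1+z_2 .$$
Thus $x_2\ge-e^{-2t}$, and
$$y_1+y_2=\tfrac32+\tfrac12x_2+I(2z_1+z_2)+z_1+z_2\ge\tfrac12(3-e^{-2t}).$$
Equality is attained by $u_{11}=0$ and $u_{12}=-u_{22}=e^{-2t}$.

Along any sequence approaching this optimum, $z\to0$ and $x_2\to-e^{-2t}$ locally in $L^1$. Hence $u_{12}\to e^{-2t}$ in distributions. Nonpreemptive quotas satisfy $u_{12}'+u_{12}\ge0$ in distributions, and this limit does not. So $V^{\rm p}<V^{\rm np}$ for large $L$.

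### Part (d)

Take a network with $\rho(s)<1$ for all large $s$, such as Example 1 of [7]. The sets of Lemma 5 are then empty. By (12), the discounted infimum without the condition $\|u\|<\infty$ is zero.

Choose $\gamma>0$ so that (9) holds at $s=\gamma$, and let $x^0+\ell/\gamma$ have positive coordinates. If $\|u\|<\infty$, then as in (10),
$$\sum_j(\gamma+\mu_{ij})\hat u_{ij}=x_i^0+\ell_i/\gamma-(\gamma+\theta_i)\hat y_i .$$
If the cost were small, all these sums would be positive. Lowering the home entries until the sums vanish would give a nonzero constant quota contradicting (9). Thus $V^{\rm p}>0$. ∎

## 7. Proof of Theorem 2

From now on assume (Tree) and $\theta=0$. Working along the tree and clearing denominators, choose monic polynomials $\alpha_i,\beta_j$ with $\beta_j=(s+\mu_{ij})\alpha_i$ on basic activities. They can be taken to be products of factors $s+\mu$ with $\mu>0$. All $\alpha_i$ have the same degree $q$.

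For every pair put $\Gamma_{ij}=\beta_j-(s+\mu_{ij})\alpha_i$. Multiplying along the tree path gives, for pairs outside the tree,
$$\frac{\Gamma_{ij}}{\beta_j}=-\frac{P_{ij}}{\prod_{l=0}^m(s+\mu_{i_lj_l})}. \tag{15}$$
For any array $u$,
$$\sum_i\alpha_i\sum_j(s+\mu_{ij})u_{ij}=-\sum_j\beta_jz_j-\sum_{i,j}\Gamma_{ij}u_{ij}. \tag{16}$$
Lemma 4, together with (16) at $s=0$ and leaf elimination, shows that (HT) holds exactly when $P_{ij}(0)<0$ for every nonbasic activity. This verifies (HT) in our examples.

### Necessity

**Lemma 7.** *Let $p:[t_1,t_2]\to\mathbb R^d$ be deterministic, with $|p|\le C_1$ and $C_1^{-1}\le\int|p|^2\le C_1$. For every $K$ there is $c>0$, depending only on $K$, $C_1$ and the network, such that for large $n$ every policy satisfies*
$$\mathbb P\Big(\int_{t_1}^{t_2}p\cdot dM^n\ge K\ \Big|\ \mathcal F^n_{t_1}\Big)\ge c .$$

*Proof.* Call the integral $\xi$. The total jump intensity of each $M_i^n$ lies between two positive multiples of $n$. For fixed $\vartheta>0$, the exponential martingale therefore gives $\mathbb E[e^{\vartheta\xi-\Lambda_\vartheta}\mid\mathcal F^n_{t_1}]=1$, with $c_2\vartheta^2\le\Lambda_\vartheta\le C_2\vartheta^2$ for large $n$.

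So $e^{\vartheta\xi}$ has conditional mean at least $e^{c_2\vartheta^2}$ and conditional second moment at most $e^{4C_2\vartheta^2}$. By the Paley–Zygmund inequality, $\xi\ge c_2\vartheta-(\log2)/\vartheta$ with conditional probability at least $\frac14e^{-4C_2\vartheta^2}$. Choose $\vartheta$ large. ∎

Clearly (ii) implies (iii). Suppose (i) fails. We show that (iii) fails. Define
$$a_i=r^q\alpha_i(1/r),\qquad b_j=r^{q+1}\beta_j(1/r),\qquad g_{ij}=r^{q+1}\Gamma_{ij}(1/r).$$
These polynomials satisfy (7) for all pairs, and $a_i(0)=b_j(0)=1$. By (15), $g_{ij}\succeq0$ for all pairs, and so $b_j\succeq a_i$ for all pairs.

Let $a_*$ be the largest $a_i$ in $\mathbb F$. Divide (8) by $a_*$, and put $\omega=\sum_i(a_i/a_*)(I)w_i^n$. We obtain
$$\sum_iy^n_i-\sum_jz^n_j=\omega+\sum_j\frac{b_j-a_*}{a_*}(I)z^n_j+\sum_i\frac{a_*-a_i}{a_*}(I)y^n_i+\sum_{\rm nonbasic}\frac{g_{ij}}{a_*}(I)u^n_{ij}.$$
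Each fraction is nonnegative in $\mathbb F$ and vanishes at $0$. It therefore acts by convolution with an analytic kernel that is nonnegative on some interval $[0,\delta]$. Take $\delta\le T$. Under every policy,
$$\sum_iy_i^n(t)\ge\omega(t)\quad\text{on }[0,\delta].$$

Now $\int_0^\delta\omega=\int_0^\delta p\cdot dM^n+O(1)$, where $p$ is deterministic and bounded, and one of its coordinates is $\delta-t$. By Lemma 7, $\mathbb P(\int_0^\delta\omega\ge1)\ge c$. By (3), $\mathbb E\int_0^\delta\omega^2\le C$.

So with probability at least $c/2$ we have both $\int_0^\delta\omega\ge1$ and $\int_0^\delta\omega^2\le2C/c$. On this event, Cauchy–Schwarz shows that $\{\omega>0\}$ has measure at least $c/(2C)$. Thus (iii) fails.

### Sufficiency

Fix a pair $(i^\circ,j^\circ)$ outside the tree, with polynomials $P^\circ,\Gamma^\circ$. Treat it for the moment as an activity, possibly of rate zero. Put
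$$U_{i^\circ j^\circ}=1,\qquad Z_j(s)=-\frac{\Gamma^\circ(s)}{J\beta_j(s)},$$
and let $U$ vanish on the other pairs outside the tree. We can solve
$$\sum_j(s+\mu_{ij})U_{ij}=0,\qquad\sum_iU_{ij}=-Z_j$$
for the basic entries. Leaf elimination satisfies all but one of these equations, and (16) gives the last.

All these rational functions are bounded at infinity and have only negative poles, and $Z_j(\infty)=0$. Each therefore acts, through the Laplace transform, as a multiple of the identity plus convolution with an exponentially decaying analytic kernel. Let $\kappa_j$ be the kernel of $Z_j$.

Apply them to a locally Lipschitz $v$ with $v(0)=0$. This gives $u$ satisfying (1) with $w=y=0$, and
$$u_{i^\circ j^\circ}=v,\qquad z_j=\kappa_j*v,\qquad u(0)=0,\qquad \operatorname{Lip}_{[0,t]}(u)\le C\operatorname{Lip}_{[0,t]}(v). \tag{17}$$

Now choose the pair in (i). By (15), $Z_j(1/r)\succ0$, so $\kappa_j\ge0$ on $[0,\delta]$ for all small $\delta$. By (F1), the choice $v=e^{Lt}-1$ with $L$ large gives $z_j(t)>0$ for all $t>0$ and all $j$.

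*Suppose the pair is an activity.* Then $u$ is a nonpreemptive quota. Put $\sigma_i=z_{j(i)}/d$ and $k=u\oplus\sigma$. By Lemma 1(c), $h[0,k]=-\sigma$. Corollary 3 gives $\mathbb P(Y=0\text{ on }[\delta,T])\to1$.

*Suppose it is not an activity.* We use short bursts of waiting, as in [7]. Concentrate the mass of $v$ in each cell of a fine partition of $[0,T]$ into a narrow bump. This gives a Lipschitz $\tilde v\ge0$ with $\tilde v(0)=0$, whose support has measure less than $\delta$, and with $I\tilde v$ as close to $Iv$ as we wish in the uniform norm.

Since $\kappa_j*v=\kappa_j(0)Iv+\kappa_j'*Iv$, we can arrange that $\tilde z_j=\kappa_j*\tilde v$ is positive on $[\delta,T]$. It is nonnegative on $[0,\delta]$ because $\kappa_j$ is.

Take the array (17) for $\tilde v$ and reinterpret its fictitious entry as a queue, $y_{i^\circ}=\tilde v$. Because $\mu_{i^\circ j^\circ}=\theta_{i^\circ}=0$, this is a nonpreemptive solution $(u,y)$ for input $0$. Its idleness in pool $j$ is at least $\tilde z_j$.

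Choose a Lipschitz $\chi$ with values in $[0,1]$ that vanishes on the support of $\tilde v$ and equals $1$ outside a set of measure $2\delta$. Put $\sigma_i=\chi\tilde z_{j(i)}/d$ and $k=u\oplus\sigma$. Then $h[0,k]=y-\sigma$, which is coordinatewise at most $-c$ on $\{t\in[\delta,T]:\chi(t)=1\}$. By Corollary 3, with probability tending to one,
$$\int_0^T1_{\{Y\ne0\}}\,dt\le3\delta .$$

In both cases, letting $\delta\to0$ and $T\to\infty$ slowly with $n$ completes the proof. ∎

## 8. Proof of Theorem 3

### Part (a)

Use (17) for a nonbasic activity with $P^\circ(s_*)=0$, and let $m$ be the multiplicity of this root. By (15), every $Z_j$ has a zero of order $m$ at $s_*$, and the numbers $Z_j^{(m)}(s_*)$ have a common sign.

The binomial coefficient $\binom am$ is positive for $a=m-\frac12$ and negative for $a=m-\frac32$. Choose $a$ so that $\binom amZ_j^{(m)}(s_*)>0$. Let $v$ be smooth and nondecreasing, with $v(0)=0$ and $v(t)=t^ae^{s_*t}$ for large $t$.

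In $e^{-s_*t}z_j(t)=e^{-s_*t}\int_0^t\kappa_j(t')v(t-t')\,dt'$, the range $t'>t/2$ contributes an exponentially small amount. On $t'\le t/2$, expand $(t-t')^a$ to order $m$. This gives
$$e^{-s_*t}z_j(t)=\sum_{l=0}^m\binom alZ_j^{(l)}(s_*)\,t^{a-l}+O(t^{a-m-1}).$$
Only the term $l=m$ is nonzero, and it is positive. Hence $z_j(t)\to\infty$.

Put $\sigma_i=z^+_{j(i)}/d$. Obtain $k$ from $u\oplus\sigma$ by subtracting $z_j^-$ from each entry $(i(j),j)$. Then $k$ is a nonpreemptive quota with $k(0)=0$. The subtracted terms have compact support, so they change the right side of (4) by a bounded function. By Lemma 1,
$$h_i[0,k]\le-\sigma_i+C\le-1$$
after some fixed time $\tau$.

On $[0,H\log n]$, the Lipschitz constant of $k$ is at most $n^{s_*H+o(1)}$. Since $s_*H<\frac12$, Corollary 3 applies.

### Parts (b) and (c)

*Step 1: a test function.* Let $\mathcal Q$ consist of the $\alpha_i$, the $\beta_j$, and the $\Gamma_{ij}$ of nonbasic activities. By (HT) and (15), these polynomials are positive on $[0,s_*)$.

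In case (b), fix $s_0\in(1/(2H),s_*)$. Choose $\varepsilon>0$ so that all polynomials in $\mathcal Q$ are positive on $[-\varepsilon,s_0]$ in case (b), and on $[-\varepsilon,\infty)$ in case (c).

Let $\varsigma$ be smooth and nondecreasing, and equal to $-\varepsilon$ on $(-\infty,0]$. In case (b), let $\varsigma=s_0$ on $[1,\infty)$. In case (c), let $\varsigma(t)=1/(2-t)$ on $[1,2)$. For a large integer $N$, put
$$\varphi(t)=\exp\Big(-\int_0^t\varsigma(t'/N)\,dt'\Big).$$
In case (c), extend $\varphi$ by zero beyond $2N$, so that it is a multiple of $(2N-t)_+^N$ for $t\ge N$.

Write $\partial=d/dt$. For each fixed $l$, uniformly on $\{\varphi>0\}$,
$$\frac{(-\partial)^l\varphi}{\varphi}=\varsigma^l+O\Big(\frac{(1+|\varsigma|)^l}{N}\Big),\qquad\varsigma=\varsigma(t/N).$$
Each $Q\in\mathcal Q$ satisfies $Q(\varsigma)\ge c(1+|\varsigma|)^{\deg Q}$ on the range of $\varsigma$. We may therefore fix $N>q+2$ so that $Q(-\partial)\varphi>0$ wherever $\varphi>0$, for all $Q\in\mathcal Q$.

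*Step 2: empty queues constrain the noise.* For $t_0\ge\tau$, put $\varphi_0(t)=\varphi(t-t_0)$ and $p_i=\alpha_i(-\partial)\varphi_0$. Then $|p(t)|\le Ce^{-c|t-t_0|}$, and $p'=\varepsilon p\ge0$ on $[0,\tau]$. Also
$$(\mu_{ij}-\partial)p_i=(\beta_j-\Gamma_{ij})(-\partial)\varphi_0 .$$
Integration by parts in (1) gives
$$p(T)\cdot x^n(T)=p(0)\cdot x^n(0)+\int_0^Tp\cdot dw^n+\int_0^T\Big(p'\cdot y^n+\sum_jz^n_j\,\beta_j(-\partial)\varphi_0+\sum_{\rm nonbasic}u^n_{ij}\,\Gamma_{ij}(-\partial)\varphi_0\Big)dt .$$

On the event $\mathcal E_n=\{Y=0\text{ on }[\tau,T]\}$, the last integral is nonnegative and $|x^n(T)|\le C\sqrt n$. In case (b), take $T=H\log n$. For fixed $t_0$, the left side is then $O(n^{1/2-s_0H})=o(1)$. In case (c), it vanishes once $T\ge t_0+2N$. So on $\mathcal E_n$,
$$\int_0^Tp\cdot dM^n\le C_0+o(1), \tag{18}$$
with $C_0$ independent of $t_0$.

*Step 3: the noise violates the constraint.* Use the $L$ centres $t_0=\tau+(2l-1)R$, $1\le l\le L$, with $R\ge1$. The windows $[t_0-R,t_0+R]$ do not overlap. In case (c), take any $T\ge\tau+2LR+2N$.

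By Lemma 7, the part of the integral in (18) over its own window is at least $C_0+2$ with conditional probability at least $c$, given the past. This $c$ does not depend on $R$ or $L$. The part outside the window has variance at most $Ce^{-cR}$.

If some window contributes at least $C_0+2$, and all the outside parts are at most $1$ in absolute value, then (18) fails for large $n$. Hence
$$\limsup_n\mathbb P(\mathcal E_n)\le(1-c)^L+CLe^{-cR}.$$
Let $R\to\infty$ and then $L\to\infty$. ∎
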